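\documentclass[11pt,reqno,oneside]{amsart}
\usepackage{amssymb}
\title[Classification of natural projectively equivariant quantizations]{Natural and projectively equivariant quantizations: the complete list of cases of existence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{lem}{Lemma}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\theoremstyle{definition}
\newtheorem{defi}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Sy}{\mathcal{S}}
\newcommand{\Pol}{\mathcal{P}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
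\newcommand{\ct}{\operatorname{ct}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Qa}{Q_{\mathit{Aff}}}

\begin{document}
\begin{abstract}
We determine all pairs of irreducible tensor bundles, with arbitrary real
weights and in every dimension $m\geq2$, for which there is a natural and
projectively equivariant quantization. Such a quantization exists if and only
if an $sl(m+1,\R)$-equivariant one exists over $\R^m$, even in the critical
situation. Over $\R^m$, unique existence fails exactly when the difference of
the weights lies in one explicit arithmetic progression. On this progression,
existence survives exactly in four explicit families. We also compute, for each
degree and each irreducible type of symbol, the number of copies of this type
that can be quantized.
\end{abstract}
\maketitle

\section{Introduction}
A quantization assigns to every symbol, in a linear way, a differential
operator of which it is the principal symbol. This cannot be done compatibly
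with all diffeomorphisms. P.~Lecomte and V.~Ovsienko found in \cite{LO} that,
for operators on densities over $\R^m$, it can be done compatibly with the
projective algebra $sl(m+1,\R)$. Operators between densities of two different
weights were treated in \cite{Lec,DO}, and operators acting on forms in
\cite{BHMP}.

The corresponding problem on manifolds was posed in \cite{Leconj}. It asks for
a quantization that is built naturally from a torsion-free connection and
depends only on its projective class. M.~Bordemann \cite{Bor} constructed one
for densities. For tensor fields of arbitrary irreducible types $V_1$ and
$V_2$, existence theorems are due to S.~Hansoul \cite{Han} and to P.~Mathonet
and F.~Radoux \cite{MR}. The main theorem of \cite{MR} gives a quantization
whenever the pair $(V_1,V_2)$ is \emph{not critical}, which means that certain
eigenvalues of a Casimir operator are distinct. A.~\v Cap and J.~\v Silhan
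\cite{CS} obtained a result of the same kind for all AHS-structures. Related
bilinear operators were constructed by J.~Kroeske \cite{Kro}, again away from
some excluded weights.

Necessary and sufficient conditions have been studied over $\R^m$.
J.-P.~Michel \cite{Mic} proved that unique existence is equivalent to the
absence of invariant operators lowering the degree of symbols. When such
operators are present a quantization may still exist, and he addressed this
question for densities only. The work closest to ours is that of C.~Conley and
D.~Grantcharov \cite{CG}, who settled existence and uniqueness over $\R^m$ for
operators from \emph{densities} to arbitrary tensor fields.

Here we solve the existence problem for all pairs $(V_1,V_2)$, over $\R^m$ and
over arbitrary manifolds. Section \ref{setting} defines \emph{resonant} and
\emph{exceptional} pairs by elementary conditions on the two Young diagrams and
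the two weights. Our main result, Theorem \ref{main}, states that a natural and
projectively equivariant quantization exists if and only if the pair is
non-resonant or exceptional. For instance, the operators from an irreducible
tensor bundle to itself admit such a quantization if and only if it is a bundle
of weighted differential forms. The problem for symbols of a given degree, or
of a given irreducible type, is solved as well. Its obstruction is a linear
map, whose rank we express in Theorem \ref{rank} by Littlewood--Richardson
coefficients of $GL(m)$ and $GL(m+1)$.

We do not diagonalize the Casimir operator of $sl(m+1,\R)$. In the flat case,
we turn the problem into one about equivariant modules over a polynomial ring,
which we solve with the theorems of Kostant and Lepowsky. In the curved case we
follow the idea of \cite{MR} and replace partial derivatives by invariant
derivatives. We show that this substitution is valid for every equivariant
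multilinear differential operator, whatever the weights.

\section{Problem setting}\label{setting}
Throughout, manifolds have dimension $m\geq2$ and $\N=\{0,1,2,\dots\}$. We set
$E=\R^m$ and $G_0=GL(m,\R)$, and denote by $(e_i)$ and $(\epsilon^i)$ the
standard bases of $E$ and $E^*$.

\subsection{Representations}
For a non-increasing sequence $\kappa\in\Z^m$, let $(W_\kappa,\rho_\kappa)$ be
the irreducible rational representation of $G_0$ of highest weight $\kappa$. We
use the same letter for a representation and its differential. We write
$|\kappa|=\sum_{i=1}^m\kappa_i$ and agree that $\kappa_0=+\infty$ and
$\kappa_{m+1}=-\infty$. If $\kappa_m\geq0$, then $\kappa$ is a
\emph{partition}, and its \emph{depth} is the number of its non-zero entries.

We write $\kappa\prec\nu$ if $\nu_j\geq\kappa_j\geq\nu_{j+1}$ for
$1\leq j\leq m$. In that case $\nu/\kappa$ is the set of \emph{boxes} $(j,t)$
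with $t\in\Z$ and $\kappa_j<t\leq\nu_j$. The \emph{content} of a box is
$\ct(j,t)=t-j$. Pieri's rule gives the multiplicity-free decompositions
\begin{equation}\label{pieri}
S(E)\otimes W_\alpha=\bigoplus_{\tau\succ\alpha}W_\tau,\qquad
S(E^*)\otimes W_\nu=\bigoplus_{\kappa\prec\nu}W_\kappa .
\end{equation}

We denote by $c^\kappa_{\alpha\beta}$ the multiplicity of $W_\kappa$ in
$W_\alpha\otimes W_\beta$, and use the same notation for $GL(m+1)$. If
$c^\kappa_{\alpha\beta}\neq0$, then $|\kappa|=|\alpha|+|\beta|$ and
$\kappa_1\leq\alpha_1+\beta_1$. If moreover $\alpha$ and $\beta$ are
partitions, so is $\kappa$, and its depth is at most the sum of their depths.
Finally, the set of triples $(\alpha,\beta,\kappa)$ with
$c^\kappa_{\alpha\beta}\neq0$ is closed under addition \cite{Zel}.

\subsection{Tensor fields, symbols and quantizations}
The representations considered in \cite{MR} can be written in a unique way as
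\[
V_1=W_\alpha^*\otimes|\det|^{-\lambda},\qquad
V_2=W_\beta\otimes|\det|^{-\mu},
\]
up to factors $\operatorname{sgn}\det$, which are allowed and play no role.
Here $\lambda,\mu\in\R$, and $\alpha,\beta$ are partitions of depths
$a,b\leq m-1$. Thus we consider the space $\D(M)$ of differential operators
from covariant tensor densities of type $\alpha$ and weight $\lambda$ to
contravariant tensor densities of type $\beta$ and weight $\mu$. Set
\[
U=W_\alpha\otimes W_\beta,\qquad F^k=S^kE\otimes U,\qquad
F=\bigoplus_{k\geq0}F^k .
\]
The principal symbol map $\sigma$ sends the space $\D^k(M)$ of operators of
order at most $k$ onto the space $\Sy^k(M)$ of tensor fields of type
$F^k\otimes\chi$, where the character $\chi$ is $|\det|^{\lambda-\mu}$ up to
sign. We omit $\chi$ when we name the components of $F^k$, but it is taken into
account in all Lie derivatives.

A \emph{quantization} is a linear map $Q:\bigoplus_k\Sy^k(M)\to\D(M)$ whose
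restriction to each $\Sy^k(M)$ is a right inverse of
$\sigma:\D^k(M)\to\Sy^k(M)$. It is automatically bijective. A \emph{natural and
projectively equivariant quantization} is a family of quantizations
$Q_M(\nabla)$, one for each manifold $M$ with a torsion-free connection
$\nabla$, subject to two conditions. It commutes with pull-back by local
diffeomorphisms. It is unchanged when $\nabla_XY$ is replaced by
$\nabla_XY+\Upsilon(X)Y+\Upsilon(Y)X$ for a one-form $\Upsilon$.

\subsection{Resonant and exceptional pairs}
We attach to $(V_1,V_2)$ the numbers
\begin{gather*}
p=-|\alpha|-(m+1)\lambda,\qquad q=-|\beta|+(m+1)(\mu-1),\\
u=p+a,\qquad v=q+b,\qquad r=\min(a+b,m-1).
\end{gather*}
For a partition $\kappa$, we set $n_\kappa=\max(1,\#\{i:\kappa_i=1\})$.

\begin{defi}
The pair $(V_1,V_2)$ is \emph{resonant} if $p+q+r\in\N$, that is, if
\[
(m+1)(\mu-\lambda)\in|\alpha|+|\beta|+m+1-r+\N .
\]
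It is \emph{exceptional} if $a+b\leq m-1$, both $u$ and $v$ belong to $\N$, and
one of the following conditions holds:
\begin{itemize}
\item[(E1)] $a\geq1$, $b\geq1$ and $u=v=0$;
\item[(E2)] $a=0$, $b\geq1$, $u\leq n_\beta$ and $v=0$;
\item[(E3)] $a\geq1$, $b=0$, $u=0$ and $v\leq n_\alpha$;
\item[(E4)] $a=b=0$ and $|u-v|\leq1$.
\end{itemize}
\end{defi}
An exceptional pair is resonant, since it satisfies $p+q+r=u+v$.

\section{The flat case}\label{flat}
The projective algebra $\g\cong sl(m+1,\R)$ is spanned by the affine vector
fields on $\R^m$ and by the fields $X^h(x)=h(x)x$, for $h\in E^*$. In this
section we classify the pairs that admit a $\g$-equivariant quantization over
$\R^m$.

\subsection{The map $\gamma$}
On tensor fields of type $(V,\rho)$ the Lie derivative is
$L_XT=X.T-\rho(DX)T$. We write $L_h$ for $L_{X^h}$. One always has
$(L_hT)(0)=0$. If $T$ is a homogeneous polynomial of degree $l$, then
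\begin{equation}\label{Lh}
(L_hT)(x)=\bigl(l\,h(x)-\rho(x\otimes h+h(x)\Id)\bigr)T(x).
\end{equation}

The standard ordering $\Qa$ sends the symbol $t(x)\,e^k\otimes A$, where
$e\in E$ and $A\in V_1^*\otimes V_2$, to the operator $t(x)A\,\partial_e^k$. We
recall its properties from \cite[Section 3]{MR}. It commutes with affine vector
fields. It transforms the action of $X^h$ on operators into $L_h+\gamma(h)$,
where $\gamma(h):F^k\to F^{k-1}$ acts pointwise. The maps $\gamma(h)$ commute
with each other, $\gamma:E^*\otimes F\to F$ is $G_0$-equivariant, and
\[
\gamma(h)(e^k\otimes A)=k\,e^{k-1}\otimes
\bigl(A\circ\rho_{V_1}(e\otimes h+h(e)\Id)-(k-1)h(e)A\bigr).
\]
Hence $\gamma(h)$ acts only on the factor $J=S(E)\otimes W_\alpha$ of
$F=J\otimes W_\beta$, where it is given by
\begin{equation}\label{gam}
\gamma(h)(e^k\otimes w)=k\,e^{k-1}\otimes
\bigl((p-k+1)h(e)-\rho_\alpha(e\otimes h)\bigr)w .
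\end{equation}

\subsection{A technical result}
Fix $k\in\N$ and a partition $\nu$ with $|\nu|=|\alpha|+|\beta|+k$. Every
component of $F^k$ has a highest weight of this form. We set
\[
z_k=p+q+1-k
\]
and denote by $\Pol_\nu=S(E^*)\otimes W_\nu$ the space of polynomial tensor
fields of type $W_\nu\otimes\chi$.

Let $\iota(h)$ be the contraction by $h$ on $J$. By (\ref{pieri}), both
$\iota(h)$ on $J$ and multiplication by $h$ on $\Pol_\nu$ are sums of blocks
$W_\tau\to W_{\tau-\square}$, each of which removes one box $\square$.

\begin{lem}\label{content}
On $J$, the map $\gamma(h)$ is obtained from $\iota(h)$ by multiplying each
block by $p-\ct(\square)$. On $\Pol_\nu$, the map $L_h$ is obtained from
multiplication by $h$ by multiplying each block by $z_k-\ct(\square)$.
\end{lem}
\begin{proof}
For a representation $(W,\pi)$ of $G_0$, define $\Omega$ on $E\otimes W$ by
\[
\Omega(e\otimes w)=\sum_je_j\otimes\pi(e\otimes\epsilon^j)w .
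\]
Then $2\Omega=C_{E\otimes W}-C_E-C_W$, where $C$ is the Casimir operator of
$gl(m,\R)$, equal to $\sum_i\kappa_i(\kappa_i+m+1-2i)$ on $W_\kappa$. So
$\Omega$ acts by $\ct(\square)$ on $W_\tau\subset E\otimes W_{\tau-\square}$.
If $A(h):W_\tau\to W_{\tau-\square}$ is one of our blocks, the map
$\sum_ie_i\otimes A(\epsilon^i)$ is equivariant, and therefore
\begin{equation}\label{omega}
\sum_i\pi(e_i\otimes h)A(\epsilon^i)=\ct(\square)A(h).
\end{equation}

If $\pi$ is the representation on $J$, formula (\ref{gam}) reads
\[
\gamma(h)=p\,\iota(h)-\sum_i\pi(e_i\otimes h)\,\iota(\epsilon^i),
\]
and the first claim follows from (\ref{omega}).

On $\Pol_\nu$ we take $(\pi(Y)T)(x)=\rho_\nu(Y)T(x)-dT_x(Yx)$. For $T$
homogeneous of degree $l$, this gives
\[
\sum_i\bigl(\pi(e_i\otimes h)(\epsilon^iT)\bigr)(x)
=\bigl(\rho_\nu(x\otimes h)-(l+m)h(x)\bigr)T(x).
\]
Since $(m+1)(\mu-\lambda)-|\nu|=z_k+m$, formula (\ref{Lh}) becomes
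\[
L_hT=z_k\,hT-\sum_i\pi(e_i\otimes h)(\epsilon^iT),
\]
and we apply (\ref{omega}) again.
\end{proof}

\subsection{The obstruction}
Set $\Hh_\nu=\Hom_{G_0}(W_\nu,F^k)$.

\begin{defi}
A \emph{lift} of $\phi\in\Hh_\nu$ is a $\g$-equivariant linear map
\[
Q_\phi:C^\infty(\R^m,W_\nu\otimes\chi)\to\D^k(\R^m)
\]
such that $\sigma(Q_\phi T)=\phi\circ T$. The elements that have a lift form a
subspace of $\Hh_\nu$, whose codimension is denoted by $d(\nu)$.
\end{defi}
Thus $\Sy^k(\R^m)$ can be quantized equivariantly if and only if $d(\nu)=0$ for
all $\nu$ with $|\nu|=|\alpha|+|\beta|+k$.

We first describe lifts algebraically. The fact that affine equivariance forces
a lift to be a differential operator goes back to \cite{LO}.

\begin{prop}\label{frob}
The lifts of $\phi$ are in bijection with the $G_0$-equivariant linear maps
$\theta:\Pol_\nu\to F$ such that
\begin{equation}\label{theta}
\theta|_{W_\nu}=\phi,\qquad \theta\circ L_h=\gamma(h)\circ\theta
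\quad\text{for all }h\in E^*.
\end{equation}
The lift attached to $\theta$ is $\Qa\circ R$, where $(RT)(x_0)$ is the image
under $\theta$ of the Taylor series of $T$ at $x_0$.
\end{prop}
\begin{proof}
An equivariant $\theta$ maps homogeneous polynomials of degree $l$ into
$F^{k-l}$, and to zero if $l>k$. So the last sentence makes sense.

Let $Q_\phi$ be a lift, and write $\Qa^{-1}Q_\phi=R=\sum_{l=0}^kR_l$, where
$R_l$ has values in $\Sy^{k-l}(\R^m)$. Equivariance under the Euler field
$\mathcal E=\sum_i x^i\partial_i$ gives
$R_l\circ(\mathcal E-l)=\mathcal E\circ R_l$. Hence $(R_lT)(0)=0$ for $T$ in
the range of $\mathcal E-l$. This range contains the homogeneous polynomials of
degree other than $l$. It also contains every $T$ whose $l$-jet vanishes at
$0$, a preimage being $\int_0^1t^{-l-1}T(tx)\,dt$. The same argument applies
with any point as origin, so $R_l$ is a homogeneous differential operator of
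order $l$. Its coefficients are constant because it commutes with the
$\partial_i$.

Now set $\theta(T)=(RT)(0)$. This map is $gl(m,\R)$-equivariant. It is then
$G_0$-equivariant, since both sides are rational representations once the
common factor $\chi$ is removed. Evaluating $RL_h=(L_h+\gamma(h))R$ at $0$
gives (\ref{theta}).

Conversely, let $\theta$ be given. The operator $R$ commutes with affine vector
fields. As the fields $[\partial_i,X^h]$ are linear, the differential operator
$(L_h+\gamma(h))R-RL_h$ commutes with the $\partial_i$, so it has constant
coefficients. These vanish at $0$ by (\ref{theta}), so the operator is zero.
\end{proof}

We regard $F$ as an $S(E^*)$-module through $\gamma$, and $\Pol_\nu$ as the
free $S(E^*)$-module on $W_\nu$. Each $\phi\in\Hh_\nu$ extends to a unique
homomorphism $\tilde\phi:\Pol_\nu\to F$, namely
\[
\tilde\phi(h_1\cdots h_l\otimes w)=\gamma(h_1)\cdots\gamma(h_l)\phi(w),
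\]
and $\tilde\phi$ is $G_0$-equivariant. Let $K(\nu)$ be the set of
$\kappa\prec\nu$ such that $\nu/\kappa$ contains a box of content $z_k$, and
set
\[
\K_\nu=\bigoplus_{\kappa\in K(\nu)}W_\kappa\subset\Pol_\nu .
\]
This subspace is stable under multiplication by $h$ and under $L_h$, because
these maps can only enlarge $\nu/\kappa$.

\begin{prop}\label{crit}
An element $\phi\in\Hh_\nu$ has a lift if and only if $\tilde\phi(\K_\nu)=0$.
In that case one lift is given by $\theta|_{\K_\nu}=0$ and
\begin{equation}\label{formula}
\theta|_{W_\kappa}=
\prod_{\square\in\nu/\kappa}\bigl(z_k-\ct(\square)\bigr)^{-1}\;
\tilde\phi|_{W_\kappa}\qquad(\kappa\prec\nu,\ \kappa\notin K(\nu)).
\end{equation}
If $\Hom_{G_0}(\K_\nu,F)=0$, then every $\phi$ has exactly one lift.
\end{prop}
\begin{proof}
Let $\Theta$ act on $W_\kappa\subset\Pol_\nu$ by the scalar
$\prod_{\square\in\nu/\kappa}(z_k-\ct(\square))$. Then $\ker\Theta=\K_\nu$ and
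$\Pol_\nu=\operatorname{im}\Theta\oplus\K_\nu$. Lemma \ref{content} gives
$L_h\Theta(T)=\Theta(hT)$.

If $\theta$ satisfies (\ref{theta}), then $\theta\Theta$ is $S(E^*)$-linear and
extends $\phi$, so $\theta\Theta=\tilde\phi$. This forces
$\tilde\phi(\K_\nu)=0$ and (\ref{formula}).

Conversely, assume that $\tilde\phi(\K_\nu)=0$ and define $\theta$ as in the
statement, so that $\theta\Theta=\tilde\phi$. The relation
$\theta L_h=\gamma(h)\theta$ holds on $\operatorname{im}\Theta$ because
\[
\theta L_h\Theta(T)=\tilde\phi(hT)=\gamma(h)\theta\Theta(T).
\]
It holds on $\K_\nu$ because both sides vanish there.

Finally, if $\Hom_{G_0}(\K_\nu,F)=0$, then $\tilde\phi$ and every $\theta$
vanish on $\K_\nu$. This gives existence and uniqueness.
\end{proof}

\subsection{The rank of the obstruction}
Suppose that $p$ and $q$ are integers, and consider the following conditions on
$i,i',j\in\{1,\dots,m\}$:
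\begin{equation}\label{rows}
\alpha_i<p+i\leq\alpha_{i-1},\qquad
\beta_{i'}<q+i'\leq\beta_{i'-1},\qquad
\nu_{j+1}<z_k+j\leq\nu_j .
\end{equation}
Each of them has at most one solution. When it exists, this solution defines a
non-increasing sequence in $\Z^{m+1}$:
\begin{align*}
\hat\alpha&=(\alpha_1-1,\dots,\alpha_{i-1}-1,\ p+i-1,\ \alpha_i,\dots,\alpha_m),\\
\hat\beta&=(\beta_1-1,\dots,\beta_{i'-1}-1,\ q+i'-1,\ \beta_{i'},\dots,\beta_m),\\
\hat\nu&=(\nu_1-1,\dots,\nu_j-1,\ z_k+j-1,\ \nu_{j+1},\dots,\nu_m).
\end{align*}
We set $N(\nu)=c^{\hat\nu}_{\hat\alpha\hat\beta}$ if $p,q\in\Z$, the three
solutions exist and $j=i+i'-1$. In all other cases we set $N(\nu)=0$.

\begin{thm}\label{rank}
For every pair $(V_1,V_2)$, every $k\in\N$ and every partition $\nu$ with
$|\nu|=|\alpha|+|\beta|+k$, one has
\begin{equation}\label{d}
d(\nu)=\sum_{\kappa\in K(\nu)}c^\kappa_{\alpha\beta}\;-\;N(\nu).
\end{equation}
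\end{thm}

The proof uses two classical results. Only dimensions are at stake, so we may
complexify all spaces. Let $\M$ be the category of rational $G_0$-modules with
an equivariant action of $S(E^*)$. If $W$ is a finite-dimensional rational
$G_0$-module, then $S(E^*)\otimes W$ is projective in $\M$. The module
$S(E)\otimes W$, on which $E^*$ acts by contraction, is injective, because
\begin{equation}\label{cofree}
\Hom_\M(\,\cdot\,,S(E)\otimes W)=\Hom_{G_0}(\,\cdot\,,W).
\end{equation}

Let $\W_\eta$ be the irreducible representation of $GL(m+1)$ of highest weight
$\eta$. It is an object of $\M$: the group $G_0$ acts as the upper left block,
and $E^*$ as the lower left block of $gl(m+1)$. By the branching rule, its
components are the $W_\kappa$ with $\eta_l\geq\kappa_l\geq\eta_{l+1}$ for all
$l$. For $0\leq n\leq m$, set
\begin{align*}
\eta^{[n]}&=(\eta_1,\dots,\eta_{m-n},\ \eta_{m-n+2}-1,\dots,\eta_{m+1}-1),\\
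\eta_{[n]}&=(\eta_1+1,\dots,\eta_n+1,\ \eta_{n+2},\dots,\eta_{m+1}).
\end{align*}
Kostant's theorem \cite{Kos} gives the cohomology of the abelian Lie algebra
$E^*$:
\begin{equation}\label{kostant}
H^n(E^*,\W_\eta^*)\cong W_{\eta^{[n]}}^*\qquad(0\leq n\leq m).
\end{equation}
The generalized Bernstein--Gelfand--Gelfand resolution of Lepowsky \cite{Lep}
is an exact sequence in $\M$
\begin{equation}\label{proj}
0\to P_m\to\dots\to P_0\to\W_\eta\to0,\qquad
P_n=S(E^*)\otimes W_{\eta^{[n]}} .
\end{equation}
Applying it to $\W_\eta^*$ and taking graded duals, we get an exact sequence
\begin{equation}\label{inj}
0\to\W_\eta\to I^0\to\dots\to I^m\to0,\qquad
I^n=S(E)\otimes W_{\eta_{[n]}} .
\end{equation}
We write $P_{-1}$ and $I^{-1}$ for the term $\W_\eta$ in these sequences.

\begin{proof}[Proof of Theorem \ref{rank}]
The set $K(\nu)$ is non-empty exactly when $z_k\in\Z$ and the third condition
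in (\ref{rows}) has a solution $j$. If it is empty, both sides of (\ref{d})
vanish. So we assume that $j$ exists. With $t=z_k+j$, we have
$K(\nu)=\{\kappa\prec\nu:\kappa_j<t\}$. Set $\Lambda=\Pol_\nu/\K_\nu$. Since
$\Hh_\nu\cong\Hom_{G_0}(\Pol_\nu,U)$, Proposition \ref{crit} gives
\begin{equation}\label{d1}
d(\nu)=\dim\Hom_{G_0}(\Pol_\nu,U)-\dim\Hom_\M(\Lambda,F).
\end{equation}

\emph{Step 1: reduction to an extension group.}
Let $E^*$ act on $J$ by contraction. Let $J'\subset J$ be the sum of the
$W_\tau$ such that $\tau/\alpha$ has no box of content $p$. It is a submodule.
Rescale each $W_\tau\subset J$ by the product of the non-zero numbers
$p-\ct(\square)$, $\square\in\tau/\alpha$. By Lemma \ref{content}, this turns
$\gamma(h)$ into $\iota(h)$, except that the blocks removing a box of content
$p$ are replaced by zero. Therefore
\[
F\cong(J'\otimes W_\beta)\oplus(J/J'\otimes W_\beta)\quad\text{in }\M .
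\]
As $J\otimes W_\beta$ is injective, there is an exact sequence
\begin{multline*}
0\to\Hom_\M(\Lambda,J'\otimes W_\beta)\to\Hom_\M(\Lambda,J\otimes W_\beta)\\
\to\Hom_\M(\Lambda,J/J'\otimes W_\beta)\to
\Ext^1_\M(\Lambda,J'\otimes W_\beta)\to0 .
\end{multline*}
Denote its last term by $\mathcal X$. Using (\ref{cofree}), we obtain
\[
\dim\Hom_\M(\Lambda,F)=\dim\Hom_{G_0}(\Lambda,U)+\dim\mathcal X .
\]
Then (\ref{d1}) becomes $d(\nu)=\dim\Hom_{G_0}(\K_\nu,U)-\dim\mathcal X$. The
first term is the sum in (\ref{d}), so it remains to prove that
$\dim\mathcal X=N(\nu)$.

If $p\notin\Z$, or if the first condition in (\ref{rows}) has no solution, then
$J'=J$ and both numbers vanish. We may thus assume that $p,q\in\Z$ and that $i$
exists. Then $J'$ is the sum of the $W_\tau\subset J$ with $\tau_i<p+i$.

\emph{Step 2: dimension shifting.}
Let $\eta=\hat\nu+(1,\dots,1)$. Then $\eta^{[m-j]}=\nu$, so $P_{m-j}=\Pol_\nu$
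in (\ref{proj}). By the Pieri and branching rules, all components $W_\kappa$ of
$P_{m-j+1}$ satisfy $\kappa_j<t$, and all those of $P_{m-j-1}$ satisfy
$\kappa_j\geq t$. By exactness, the kernel of $P_{m-j}\to P_{m-j-1}$ is
$\K_\nu$. So the image of this map is isomorphic to $\Lambda$.

Next consider (\ref{inj}) for the weight $\hat\alpha$. We have
$\hat\alpha_{[i-1]}=\alpha$, so $I^{i-1}=J$. All components $W_\tau$ of
$I^{i-2}$ satisfy $\tau_i<p+i$, and all those of $I^i$ satisfy
$\tau_i\geq p+i$. So the kernel of $I^{i-1}\to I^i$ is $J'$.

We shift dimensions $m-j$ times in the first argument and $i-1$ times in the
second. With $n=m-j+i$, this gives
\[
\mathcal X\cong\Ext^n_\M(\W_\eta,\W_{\hat\alpha}\otimes W_\beta)\cong
\bigl(H^n(E^*,\W_\eta^*\otimes\W_{\hat\alpha})\otimes W_\beta\bigr)^{G_0},
\]
where the last isomorphism comes from the Koszul resolution.

\emph{Step 3: Kostant's theorem.}
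If $i>j$, then $n>m$, so $\mathcal X=0$, and $N(\nu)=0$ too. Otherwise put
$i'=j-i+1=m+1-n$. The multiplicity of $\W_\xi^*$ in
$\W_\eta^*\otimes\W_{\hat\alpha}$ is $c^\eta_{\hat\alpha\xi}$. By
(\ref{kostant}), $\dim\mathcal X$ is the sum of these multiplicities over the
non-increasing $\xi$ with $\xi^{[n]}=\beta$, that is,
\[
\xi=(\beta_1,\dots,\beta_{i'-1},\ \xi_{i'},\ \beta_{i'}+1,\dots,\beta_m+1).
\]
A non-zero term requires
\[
|\xi|=|\eta|-|\hat\alpha|=(|\nu|+z_k+m)-(|\alpha|+p)=|\beta|+q+m+1,
\]
which means that $\xi_{i'}=q+i'$. This $\xi$ is non-increasing exactly when
$i'$ satisfies the second condition in (\ref{rows}). In that case
$\xi=\hat\beta+(1,\dots,1)$, and
$c^\eta_{\hat\alpha\xi}=c^{\hat\nu}_{\hat\alpha\hat\beta}$. Hence
$\dim\mathcal X=N(\nu)$.
\end{proof}

\subsection{The classification}
We now decide when all the numbers $d(\nu)$ vanish. The case $a=b=0$ of the
next theorem was solved in \cite{Lec}, and the case $a=0$ in \cite{CG}. Our
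proof does not use these results.

\begin{thm}\label{flatclass}
If $(V_1,V_2)$ is not resonant, there is exactly one $\g$-equivariant
quantization over $\R^m$. If it is exceptional, there are infinitely many. In
all other cases there is none.
\end{thm}
\begin{proof}
\emph{Step 1: non-resonant pairs.}
Suppose that $W_\nu$ occurs in $F^k$ and that $W_\kappa$ occurs in $F$ for some
$\kappa\in K(\nu)$. Then $k\geq1$, $\kappa$ is a partition, and the depth of
$\nu$ is at most $\min(a+b+1,m)=r+1$. The box $(j,t)\in\nu/\kappa$ of content
$z_k$ has $t\geq1$ and $j\leq r+1$. Thus
\begin{equation}\label{bound}
k-1\in\N,\qquad z_k+r\in\N,
\end{equation}
and the sum $p+q+r$ of these two numbers belongs to $\N$. So for a non-resonant
pair, $\Hom_{G_0}(\K_\nu,F)=0$ for every component $W_\nu$ of $F$. Proposition
\ref{crit} gives existence and uniqueness.

\emph{Step 2: a test component.}
From now on the pair is resonant. In this step and the next one, we take
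$k=p+q+r+1\geq1$, so that $z_k=-r$. Let $(1^n)$ be the highest weight of
$\bigwedge^nE$. Put $\alpha^-=\alpha-(1^a)$, $\beta^-=\beta-(1^b)$ and
\[
\kappa=\alpha^-+\beta^-+(1^r)+(1^{a+b-r}).
\]
Since $\max(a,b)\leq r\leq a+b$, the highest weight $(1^r)+(1^{a+b-r})$ occurs
in $\bigwedge^aE\otimes\bigwedge^bE$. Adding the triple
$(\alpha^-,\beta^-,\alpha^-+\beta^-)$, we get $c^\kappa_{\alpha\beta}\neq0$.
The depth of $\kappa$ is $r$. Let $\nu$ be obtained from $\kappa$ by adding the
box $(r+1,1)$, and then $k-1$ boxes in the first row. Then $\kappa\prec\nu$, so
$W_\nu$ occurs in $F^k$. Moreover $\kappa\in K(\nu)$.

Let $\nu'$ be $\nu$ with its row $r+1$ deleted. As $\kappa\prec\nu'$, the
representation $W_{\nu'}$ occurs in $F^{k'}$ for some $k'<k$. The only block of
$L_h$ on $\Pol_\nu$ with values in $W_{\nu'}$ removes the box $(r+1,1)$, and it
vanishes by Lemma \ref{content}. So the projection
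$\theta':\Pol_\nu\to W_{\nu'}\subset F^{k'}$ satisfies $\theta'L_h=0$. The last
paragraph of the proof of Proposition \ref{frob}, with $\gamma$ replaced by
$0$, then yields a non-zero $\g$-equivariant map
$B:\Sy^k(\R^m)\to\Sy^{k'}(\R^m)$. We extend it by zero in the other degrees. If
$Q$ is an equivariant quantization, so is $Q\circ(\Id+cB)$ for every $c\in\R$.
A resonant pair thus has either no equivariant quantization or infinitely many.

\emph{Step 3: necessary conditions.}
Assume that an equivariant quantization exists. For the test component,
$d(\nu)=0$ and the sum in (\ref{d}) is positive, so $N(\nu)\neq0$. Hence
$p,q\in\Z$, the indices $i,i'$ of (\ref{rows}) exist, and $i+i'=r+2$ because
$j=r+1$. Conditions (\ref{rows}) also show that $i\leq a+1$ and $i'\leq b+1$,
and that
\[
s=p+i-1,\qquad s'=q+i'-1
\]
belong to $\N$. As $s+s'=k-1$, we have
\[
\hat\nu_1=\nu_1-1=(\alpha^-_1+s)+(\beta^-_1+s')+\varepsilon,
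\]
where $\varepsilon=1$ if $a+b>r$, and $\varepsilon=0$ otherwise.

On the other hand, $\hat\alpha_1=s$ if $i=1$, and $\hat\alpha_1=\alpha_1^-$ if
$i\geq2$. So $\hat\alpha_1\leq\alpha_1^-+s$, and likewise
$\hat\beta_1\leq\beta_1^-+s'$. But $N(\nu)\neq0$ implies
$\hat\nu_1\leq\hat\alpha_1+\hat\beta_1$. Hence $\varepsilon=0$, and both
inequalities are equalities. From $a+b=r$ we get $i=a+1$ and $i'=b+1$, so that
$s=u$ and $s'=v$. We have proved that
\begin{equation}\label{nec}
a+b\leq m-1,\quad u,v\in\N,\quad u=0\text{ if }a\geq1,\quad
v=0\text{ if }b\geq1 .
\end{equation}

\emph{Step 4: the remaining pairs.}
We assume (\ref{nec}) and let $k$ and $\nu$ be arbitrary again. We must show
that all $d(\nu)$ vanish if and only if the pair is exceptional.

Suppose first that $a,b\geq1$, which is case (E1). Then $z_k+r=1-k$. By Step 1
and (\ref{bound}), $d(\nu)$ can be non-zero only if $k=1$ and $\nu$ has a box
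of content $-r$, so that its depth is $a+b+1$. In that case every
$\phi\in\Hh_\nu$ has values in $W_\tau\otimes W_\beta$, where
$\tau/\alpha=\{(a+1,1)\}$, because the other components of $E\otimes W_\alpha$
have depth $a$. This box has content $-a=p$. By Lemma \ref{content},
$\gamma(h)\phi=0$ for all $h$. So $\tilde\phi(\K_\nu)=0$ and $d(\nu)=0$.

Formula (\ref{d}) is symmetric under the exchange of $(\alpha,p)$ and
$(\beta,q)$. It therefore remains to treat the case $a=0$. Then $i=1$,
$i'=b+1$ and
\[
\hat\alpha=(u,0,\dots,0),\qquad
\hat\beta=(\beta_1-1,\dots,\beta_b-1,v,0,\dots,0).
\]
The sum in (\ref{d}) is $1$ if $\beta\in K(\nu)$. Otherwise it is $0$, and then
$d(\nu)=0$. So let $\beta\in K(\nu)$, and let $(j,t)\in\nu/\beta$ be the box of
content $z_k=u+v+1-b-k$. If $j\neq b+1$, then $N(\nu)=0$. If $j=b+1$, then
\[
\hat\nu=(\nu_1-1,\dots,\nu_{b+1}-1,t-1,0,\dots,0),\qquad
|\hat\nu|-|\hat\beta|=u,
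\]
and by Pieri's rule $N(\nu)$ is $1$ if $\hat\beta\prec\hat\nu$ and $0$
otherwise. Consequently
\begin{equation}\label{last}
d(\nu)=0\iff j=b+1\ \text{ and }\ t\leq v+1\leq\nu_{b+1}.
\end{equation}

Let $b\geq1$, so that $v=0$. Condition (\ref{last}) says that $(j,t)=(b+1,1)$.
A box $(j,t)$ belongs to some $\nu/\beta$ with $k$ boxes if and only if
$\beta_j<t\leq\beta_{j-1}$ and $k\geq t-\beta_j$, since the remaining boxes can
be put in the first row. Its content is $z_k$ for $k=u+1-b-t+j$. So all
$d(\nu)$ vanish if and only if
\[
u\leq 2t-\beta_j+b-j-2
\]
for every $(j,t)\neq(b+1,1)$ with $\beta_j<t\leq\beta_{j-1}$. In a row
$j\leq b$ with $\beta_j<\beta_{j-1}$, the smallest of these bounds is
$\beta_j+b-j$. The row $b+1$ contributes only if $\beta_b\geq2$, and its
smallest bound is then $1$. So the minimum is $1$ if $\beta_b\geq2$. If $\beta$
has exactly $n\geq1$ entries equal to $1$, the minimum is $n$, attained for
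$j=b-n+1$. The condition is thus $u\leq n_\beta$, which is (E2).

Finally let $b=0$. Then $\nu=(k,0,\dots,0)$, and $\beta\in K(\nu)$ means that
$0\leq z_k\leq k-1$, that is, $(u+v)/2\leq k-1\leq u+v$. Condition (\ref{last})
reads $\max(u,v)\leq k-1$. It holds for all these $k$ if and only if
$\max(u,v)\leq\lceil(u+v)/2\rceil$, which is (E4).
\end{proof}

\section{Tools of the curved case}
\subsection{The normal Cartan connection}
We use the grading $\g=\g_{-1}\oplus\g_0\oplus\g_1=E\oplus gl(m,\R)\oplus E^*$,
with the conventions of \cite{MR}. For $h\in E^*$ and $x\in E$ one has
\begin{equation}\label{br}
[h,x]=-(x\otimes h+h(x)\Id),\qquad [[h,x],x]=-2h(x)x .
\end{equation}
Let $H=G_0\ltimes\exp\g_1\subset PGL(m+1,\R)$. We need the following standard
facts \cite{Kob,CSS,MR}.

A projective class of torsion-free connections on $M$ determines, in a natural
way, a principal $H$-bundle $P\to M$ and a normal Cartan connection $\omega$ on
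$P$. For $A\in\g_0\oplus\g_1$, the fundamental vector field
$A^*=\omega^{-1}(A)$ satisfies
\begin{equation}\label{cartan}
[A^*,\omega^{-1}(Z)]=\omega^{-1}([A,Z])\qquad(Z\in\g).
\end{equation}
Tensor fields of type $(V,\rho)$ on $M$ are identified with the
$G_0$-equivariant functions $f:P\to V$ such that $h^*f=0$ for all $h\in\g_1$.
They satisfy $A^*f=-\rho(A)f$ for $A\in\g_0$.

For $x\in E$, set $Y_x=\omega^{-1}(x)$. The symmetrized invariant derivative
$(\nabla^\omega)^lf$ is, at each point of $P$, the homogeneous polynomial
$x\mapsto Y_x^lf$. It agrees with the symmetrized $l$-th covariant derivative
of $f$ up to terms of lower order in $f$.

\subsection{Invariant Taylor series}
To a tensor field $f$ and a point $y\in P$ we attach the formal power series
\[
\hat f(y)(x)=\sum_{l\geq0}\frac1{l!}(Y_x^lf)(y).
\]
We view it as a formal tensor field of type $V$ at the origin of $\R^m$. The
group $G_0$ and the flat Lie derivatives $L_h$ act on such series.

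The next lemma shows that the transformation law of $\hat f$ does not involve
the curvature. Its proof is the commutator computation used in
\cite[Section 4]{MR}. It is an infinitesimal counterpart of the classical fact
that projective normal coordinates change by linear fractional transformations
\cite{VT}.

\begin{lem}\label{taylor}
The function $\hat f$ is $G_0$-equivariant, and $h^*\hat f=-L_h\hat f$ for all
$h\in\g_1$.
\end{lem}
\begin{proof}
The equivariance of $\omega$ gives
$(Y_x^lf)(yg)=\rho(g^{-1})(Y_{gx}^lf)(y)$ for $g\in G_0$, which is the first
claim. By (\ref{br}) and (\ref{cartan}), $[h^*,Y_x]=[h,x]^*$ and
$[[h,x]^*,Y_x]=-2h(x)Y_x$. Since $h^*f=0$, we get
\begin{align*}
h^*Y_x^{l+1}f&=\sum_{n=0}^lY_x^{l-n}[h,x]^*Y_x^nf
=-\sum_{n=0}^l\bigl(2n\,h(x)+\rho([h,x])\bigr)Y_x^lf\\
&=-(l+1)\bigl(l\,h(x)-\rho(x\otimes h+h(x)\Id)\bigr)Y_x^lf .
\end{align*}
It remains to divide by $(l+1)!$ and to compare with (\ref{Lh}).
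\end{proof}

\begin{prop}\label{transfer}
Let $B$ be a multilinear differential operator with constant coefficients
between tensor fields over $\R^m$, equivariant under $G_0$ and $\g$. Then
\[
B^\omega(f_1,\dots,f_n)(y)=B\bigl(\hat f_1(y),\dots,\hat f_n(y)\bigr)(0)
\]
defines a natural differential operator between tensor fields of the same types
on $M$. It depends only on the projective class of the connection.
\end{prop}
\begin{proof}
Only finitely many terms of each series are involved. The function
$B^\omega(f_1,\dots,f_n)$ is $G_0$-equivariant because $B$ and the $\hat f_l$
are. For $h\in\g_1$, Lemma \ref{taylor} gives
\begin{align*}
h^*B^\omega(f_1,\dots,f_n)
&=-\sum_lB(\hat f_1,\dots,L_h\hat f_l,\dots,\hat f_n)(0)\\
&=-\bigl(L_hB(\hat f_1,\dots,\hat f_n)\bigr)(0)=0 .
\end{align*}
So this function is a tensor field. The construction uses nothing but
$(P,\omega)$, which gives naturality and projective invariance.
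\end{proof}

\section{Construction of the quantization}
A \emph{natural lift} of $\phi\in\Hh_\nu$ is a family of linear maps
$Q_{\phi,M}(\nabla)$ from tensor fields of type $W_\nu\otimes\chi$ to $\D^k(M)$
which is natural, depends only on the projective class of $\nabla$, and
satisfies $\sigma(Q_{\phi,M}(\nabla)T)=\phi\circ T$. We use the pairing defined
by $\langle e^n\otimes A,(\nabla^\omega)^nf\rangle=A\,Y_e^nf$.

\begin{thm}\label{curved}
An element $\phi\in\Hh_\nu$ has a natural lift if and only if it has a lift
over $\R^m$. These elements thus form a subspace whose codimension is given by
(\ref{d}). With $\theta$ as in Proposition \ref{crit}, a natural lift is
\begin{equation}\label{Q}
Q_{\phi,M}(\nabla)(T)f=\sum_{l=0}^k\frac1{l!}
\bigl\langle\theta\bigl((\nabla^\omega)^lT\bigr),
(\nabla^\omega)^{k-l}f\bigr\rangle .
\end{equation}
\end{thm}
\begin{proof}
Let $Q_\phi$ be the lift attached to $\theta$. By Proposition \ref{frob}, the
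bilinear operator $B(T,f)=Q_\phi(T)f$ satisfies the hypotheses of Proposition
\ref{transfer}, and $B^\omega(T,f)$ is the right-hand side of (\ref{Q}). The
term $l=0$ is $\langle\phi\circ T,(\nabla^\omega)^kf\rangle$, and the other
terms have order less than $k$ in $f$. So the principal symbol is
$\phi\circ T$.

The converse is the usual argument (see \cite[Section 3]{MR}). Consider a
natural lift on $\R^m$ with the flat connection. It is local, by naturality
under open embeddings. By Peetre's theorem, it is locally a differential
operator in $T$. It commutes with the local flows of the elements of $\g$,
since these preserve the flat projective class. Differentiating along the flows
shows that it is $\g$-equivariant.
\end{proof}

We have reached the main theorem.

\begin{thm}\label{main}
For every $m\geq2$ and every pair $(V_1,V_2)$, the following statements are
equivalent.
\begin{enumerate}
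\item There is a natural and projectively equivariant quantization.
\item There is an $sl(m+1,\R)$-equivariant quantization over $\R^m$.
\item The pair $(V_1,V_2)$ is non-resonant or exceptional.
\end{enumerate}
When they hold, (\ref{Q}) defines such a natural quantization on each
irreducible component of the symbols. The quantization in (2) is unique if and
only if the pair is non-resonant.
\end{thm}
\begin{proof}
Decompose each $F^k$ into irreducible components. Statement (1) says that the
inclusion of each component has a natural lift, and (2) says that it has a lift
over $\R^m$. They are equivalent by Theorem \ref{curved}. The remaining claims
follow from Theorem \ref{flatclass}.
\end{proof}

Uniqueness cannot be expected in (1), because curvature terms can be added
\cite{Rad}.

\begin{rem}
Condition (3) is strictly weaker than the hypothesis of \cite{MR}. That Casimir
conditions are not sharp over $\R^m$ was already observed in \cite{CG}. For an
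example, take $\alpha=0$, $\beta=(1,0,\dots,0)$, $p+q=1/2$ and
$p\notin\{0,1\}$. This pair is not resonant. On $F^2$ one has
$\gamma(h)\gamma(h')=p(p-1)\iota(h)\iota(h')$, so the subspace generated under
$\gamma$ by $W_{(2,1,0,\dots,0)}\subset F^2$ contains $F^0$. The eigenvalue
formula of \cite[Section 3]{MR} takes the same value on these two components,
so the pair is critical.
\end{rem}

We end with two special cases.

\begin{cor}
\begin{enumerate}
\item If $V_1=V_2$, a natural and projectively equivariant quantization exists
if and only if $\alpha_1\leq1$, that is, if and only if the operators act on
weighted differential forms.
\item For operators from $n$-forms to $n'$-forms, $0\leq n,n'\leq m$, such a
quantization always exists. The equivariant quantization over $\R^m$ is unique
if and only if $n\geq n'$.
\end{enumerate}
\end{cor}
\begin{proof}
If $V_1=V_2$, then $\beta_l=\alpha_1-\alpha_{m+1-l}$ and
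$\mu=\lambda+\alpha_1$, so $p+q=\alpha_1-m-1$. For $\alpha=0$ the pair is not
resonant. For $\alpha\neq0$ we have $b=m-\#\{l:\alpha_l=\alpha_1\}\geq m-a$. So
the pair is not exceptional, $r=m-1$, and $p+q+r=\alpha_1-2$. This proves (1).

For (2), assume first that $n<m$ and $n'>0$. Then $\alpha=(1^n)$, $\lambda=0$,
$\beta=(1^{m-n'})$ and $\mu=1$. Hence $u=v=0$ and $p+q+r=r-a-b$. The pair is
resonant exactly when $a+b\leq m-1$, that is, when $n<n'$, and it is then
exceptional. If $n=m$ or $n'=0$, one of $p,q$ equals $-m-1$ and the other is
not positive, so the pair is not resonant.
\end{proof}

\end{document}
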